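\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{qrh}{Quasi-Riemann hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf{Remark}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Gaps beyond Cram\'er's prediction]{Gaps between values of binary
quadratic forms beyond Cram\'er's prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_D(X)$ count the positive integers up to $X$ represented by some
binary quadratic form of discriminant $D$, and let $G_D(X)$ be the largest
gap between them. Cram\'er's model predicts that $G_D(X)$ is asymptotically
$\log X$ times the mean gap, and so of order $(\log X)^{3/2}$, whereas the
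construction of Richards and its refinements give gaps of order $\log X$.
We show that for almost all fundamental discriminants $|D|\le Y$ the
predicted order is reached and the predicted constant is too small:
\[
  G_D(X)\ge(\xi-o(1))\frac{X\log X}{B_D(X)},\qquad
  \xi=\frac{\sqrt3}{2-\log(4/3)}=1.0115\ldots,
\]
if $X\to\infty$ and $\log X\log\log X=o(\log Y)$. For every fixed $A>0$ we
obtain $G_D(|D|^A)\ge(\log|D|)^{3/2-o(1)}$ for almost all $D$, and a power
of $\log X$ is gained as long as $\log X\le(\log Y)^{2-\varepsilon}$. The
proofs use the recently established quasi-Riemann hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
Let $D\ne1$ be a fundamental discriminant, and let
\[
  1=s_1<s_2<s_3<\ldots
\]
be the positive integers represented by at least one binary quadratic form
of discriminant $D$. For $D=-4$ these are the sums of two squares. Write
\[
  B_D(X)=\#\{n:s_n\le X\},\qquad G_D(X)=\max_{s_n\le X}(s_{n+1}-s_n).
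\]
By the theorem of Landau and Bernays \cite{Bernays}, the mean gap
$X/B_D(X)$ has order $\sqrt{\log X}$. If the integers were represented
independently of each other, as in Cram\'er's model for the primes
\cite{Cramer}, we would have
\begin{equation}\label{cramer}
  G_D(X)\sim\frac{X}{B_D(X)}\log X\asymp(\log X)^{3/2}.
\end{equation}

The lower bounds in the literature are much smaller. Improving on Erd\H{o}s
\cite{Erdos}, Richards \cite{Richards} showed that
\[
  \limsup_{X\to\infty}\frac{G_D(X)}{\log X}\ge\frac1{|D|}.
\]
Dietmann and Elsholtz \cite{DE} replaced the right hand side by
\[
  \frac{\varphi(|D|)}{2|D|(1+\log\varphi(|D|))},
\]
and by $195/449$ for $D=-4$. The latter constant was doubled by Kalmynin
and Konyagin \cite{KK}, see also \cite{DEKKM}, and \.Zmija \cite{Zmija}
obtained an explicit constant asymptotic to $1/\log|D|$. All of these bounds
fall short of \eqref{cramer} by a power of $\log X$. The situation for
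primes is similar. Granville \cite{Granville} has argued that Cram\'er's
prediction $(\log X)^2$ is too small by a constant factor, but the gaps
known to exist have length only $(\log X)^{1+o(1)}$; see \cite{FGKMT} and
\cite{Freiberg}.

In this paper we let $D$ vary and prove that, for almost all $D$, the
prediction \eqref{cramer} is exceeded. Throughout, $Y\to\infty$, the
parameter $X$ is a function of $Y$ which tends to infinity, and
\emph{almost all} means all but $o(Y)$ of the fundamental discriminants with
$|D|\le Y$.

\begin{theorem}\label{thm1}
For every $\varepsilon>0$ there is $c>0$ such that if
$\log X\log\log X\le c\log Y$, then almost all $D$ satisfy
\[
  G_D(X)\ge(\xi-\varepsilon)\frac{X}{B_D(X)}\log X,
  \qquad\text{where}\quad \xi=\frac{\sqrt3}{2-\log(4/3)}=1.0115\ldots
\]
\end{theorem}

As $\xi>1$, the analogue of Cram\'er's conjecture is false in this range,
and it fails for the reason that Granville proposed for the primes. Our
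second result allows $X$ to be far larger than $|D|$.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ such that if $\log X\le(\log Y)^2$, then
almost all $D$ satisfy
\[
  G_D(X)\ge c\,\frac{X}{B_D(X)}
  \min\left(\log X,\frac{\log Y}{\log\log X}\right).
\]
Moreover, if $\Psi=\Psi(Y)\to\infty$, then almost all $D$ satisfy
\begin{equation}\label{meangap}
  \Psi^{-1}\sqrt{\log X}\le\frac{X}{B_D(X)}\le\Psi\sqrt{\log X}.
\end{equation}
\end{theorem}

Taking $X=Y^{A/2}$, respectively $\log Y=(\log X)^{1/2+u}$, gives the
following.

\begin{corollary}
Fix $\varepsilon>0$, $A>0$ and $0<u\le1/2$. For almost all $D$ we have
\[
  G_D(|D|^A)\ge\frac{(\log|D|)^{3/2}}{(\log\log|D|)^{1+\varepsilon}}.
\]
Further, for almost all $D$ with $|D|\le\exp((\log X)^{1/2+u})$ we have
\[
  G_D(X)\ge\frac{(\log X)^{1+u}}{(\log\log X)^{1+\varepsilon}}.
\]
\end{corollary}

Apart from textbook material, the proofs use one external result. It is
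proved in the 2026 preprint \cite{QRH}; see also \cite[Corollary 14.1]{Liu}.

\begin{qrh}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{qrh}

\begin{remark}
The average over $D$ is essential to the method. We obtain nothing new when
$D$ is fixed and $X\to\infty$, and in particular nothing new for sums of two
squares. We prove no upper bound for $G_D(X)$, and we do not expect $\xi$ to
be optimal.
\end{remark}

Let us describe the ideas before turning to the details. Write $\kappa(n)$
for the product of the primes dividing $n$ to an odd power. The number of
inequivalent representations of $n$ by the forms of discriminant $D$ is
$\sum_{d\mid n}\chi_D(d)$, see \cite[\S8]{Zagier}. Hence
\begin{equation}\label{criterion}
  n\text{ is represented}\iff\chi_D(p)\ne-1\text{ for all }p\mid\kappa(n).
\end{equation}
Richards chooses $N$ by the Chinese Remainder Theorem so that each of
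$N+1,\ldots,N+H$ violates \eqref{criterion} at a prescribed prime. The
product of these primes has to stay below $X$, and this leads to gaps of
order $\log X$.

We prescribe no such primes. If the values $\chi_D(p)$ were independent, a
block of length $H$ which is expected to contain $\lambda$ represented
integers would contain none with probability about $e^{-\lambda}$. Among
$X^{1-o(1)}$ blocks we could then take $\lambda$ close to $\log X$. A block
involves far more than $\log Y$ primes, so the values $\chi_D(p)$ are
certainly not independent. However, the quasi-Riemann hypothesis shows that
every product of them has the correct mean up to $O(Y^{-1/300})$, and by
inclusion and exclusion this suffices as long as $\lambda\log H$ is small
compared with $\log Y$. The use of zero-free half-planes to prescribe
quadratic symbols goes back to Montgomery \cite[Chapter 13]{Montgomery}, and
the passage from products to more complicated events is familiar from the
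theory of small-bias distributions, see \cite{DETT}.

To treat almost all $D$ we need a second moment estimate. Different blocks
are strongly correlated through their small prime factors. We therefore
reserve a few large prime factors of each integer, and normalize each block
by its probability of being empty conditional on all the other primes.

The constant $\xi$ comes from Maier's matrix method \cite{Maier}, on which
Granville's heuristic is based, and which Balog and Wooley \cite{BW} applied
to sums of two squares. We take $N$ divisible by the primes between roughly
$H^{1/2}$ and $H^{2/3}\approx\log X$. Their multiples in the block are then
disjoint. With $\sigma=\frac12\log\frac43$, they leave a proportion
$1-\sigma$ of the block unsieved instead of the usual $e^{-\sigma}$, and
$\xi=e^{-\sigma}/(1-\sigma)$.

\smallskip
\emph{Notation:} The letter $p$ stands for a prime, $\chi_D=(\frac D\cdot)$
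is the Kronecker symbol, $\tau$ is the divisor function, and
$\tau_{1/2}(n)\in[0,1]$ is the $n$-th coefficient of $\zeta(s)^{1/2}$. We
always write
\[
  x=\log X,\qquad V_1=\exp((\log x)^2),\qquad V_2=\exp((\log x)^3).
\]
The remaining abbreviations are listed in Appendix \ref{table}.

\section{Character sums and mean values}

\begin{lemma}\label{logL}
Let $\psi$ be a non-principal character modulo $q$. For $\sigma\ge199/200$
and real $t$ we have
\[
  |\log L(\sigma+it,\psi)|\ll\bigl(\log(q(|t|+2))\bigr)^{1/8}.
\]
\end{lemma}
\begin{proof}
Put $\mathcal L=\log(q(|t|+2))$ and consider discs with centre $2+it$. By
the quasi-Riemann hypothesis, $\log L(s,\psi)$ is holomorphic on the disc of
radius $1.12$. There $L(s,\psi)\ll q|s|$ by partial summation, so the
Borel--Carath\'eodory theorem gives $|\log L|\ll\mathcal L$ on the disc of
radius $1.1$. On the disc of radius $0.995$ the Euler product gives
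$|\log L|\ll1$. Since
\[
  \frac{\log(1.005/0.995)}{\log(1.1/0.995)}<\frac18,
\]
the three circles theorem gives the claim on the disc of radius $1.005$. For
$\sigma\ge2$ it is trivial.
\end{proof}

\begin{lemma}\label{sums}
Let $T\ge2$ and let $\psi$ be a character modulo $q$, where
$\log q\le(\log T)^5$. If $\psi$ is not principal, then
\[
  \sum_{n\le T}\mu^2(n)\psi(n)\ll T^{1-1/300},\qquad
  \sum_{n\le T}\tau_{1/2}(n)\psi(n)\ll T^{1-1/300}.
\]
If $\psi$ is principal, then
\[
  \sum_{n\le T}\mu^2(n)\psi(n)=\frac{6T}{\pi^2}\prod_{p\mid q}\frac p{p+1}
  +O(T^{1-1/300}).
\]
\end{lemma}
\begin{proof}
The Dirichlet series are $L(s,\psi)/L(2s,\psi^2)$ and $L(s,\psi)^{1/2}$.
Apply Perron's formula truncated at height $U=T^{1/200}$, with error
$O(TU^{-1}\log T)$, and move the contour from $\Re s=1+1/\log T$ to
$\Re s=199/200$. If $\psi$ is not principal, both series are
$\ll T^{o(1)}$ in the rectangle by Lemma \ref{logL}. If $\psi$ is principal,
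the pole at $s=1$ gives the main term. On the new contour we then have
$\zeta(s)\ll U^{1/100}$ and
\[
  \prod_{p\mid q}|1-p^{-s}|\le\exp\bigl(O((\log q)^{1/200})\bigr)
  \le T^{o(1)}.
\]
In both cases the total error is $\ll T^{199/200+o(1)}U^{1/100}$.
\end{proof}

Call a multiplicative function $h$ \emph{admissible} if $0\le h\le1$ and
$|h(p)-\frac12|\le\frac1p$ for all $p>V_2$. Let $h_q(n)=h(n)$ if $(n,q)=1$
and $h_q(n)=0$ otherwise, and put
\[
  \beta_q(h)=\frac1{\sqrt\pi}\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)^{1/2}
  \sum_{k\ge0}\frac{h_q(p^k)}{p^k}\Bigr).
\]

\begin{lemma}\label{mean}
Let $h$ be admissible. Suppose that $q\le\exp(x/(\log x)^4)$ has no prime
factor above $x$, that $(a,q)=1$, and that $X^{1/2}\le T\le X$. Then,
uniformly as $X\to\infty$,
\[
  \sum_{\substack{n\le T\\ n\equiv a\ (\mathrm{mod}\ q)}}h(n)
  =(1+o(1))\frac{\beta_q(h)\,T}{\varphi(q)\sqrt{\log T}}.
\]
\end{lemma}
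\begin{proof}
By Mertens' theorem, $\beta_q(h)\gg(\log x)^{-3/2}$. Write
$h_q=\tau_{1/2}*g$. Then $g(p)=h_q(p)-\frac12$, and $|g(p^k)|\le2$ because
the absolute values of the Taylor coefficients of $(1-t)^{1/2}$ add up to
$2$. With $\alpha=1/\log V_2$ we therefore have
\[
  \sum_d\frac{|g(d)|}{d^{1-\alpha}}
  \ll\exp\Bigl(\sum_{p\le V_2}\frac e{2p}\Bigr)\ll(\log x)^5,
\]
and so
\begin{equation}\label{tail}
  \sum_{d\ge W}\frac{|g(d)|}d\ll W^{-\alpha}(\log x)^5\qquad(W\ge1).
\end{equation}
Recall from \cite[Theorem 7.17]{MV} that
\[
  \sum_{m\le t}\tau_{1/2}(m)=\frac t{\sqrt{\pi\log t}}
  \Bigl(1+O\Bigl(\frac1{\log t}\Bigr)\Bigr).
\]
We use this with $t=T/d$ for $d\le\exp((\log x)^5)$, and \eqref{tail} for
the larger $d$. Since $\sum_dg(d)/d=\sqrt\pi\,\beta_q(h)$, this gives
\[
  \sum_{n\le T}h_q(n)=\frac T{\sqrt{\log T}}
  \Bigl(\beta_q(h)+O\Bigl(\frac{(\log x)^{10}}x\Bigr)\Bigr).
\]
For a non-principal character $\psi$ modulo $q$ we use Lemma \ref{sums} when
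$d\le T^{1/2}$ and \eqref{tail} otherwise, and obtain
\[
  \sum_{n\le T}h(n)\psi(n)
  =\sum_{d\le T}g(d)\psi(d)\sum_{m\le T/d}\tau_{1/2}(m)\psi(m)
  \ll T^{1-\alpha/2}(\log x)^5\ll\frac T{qx}.
\]
The lemma follows by orthogonality.
\end{proof}

\section{Comparing discriminants with random signs}

We consider two probability measures on completely multiplicative functions
$\chi$ with values in $\{-1,0,1\}$. Under $\PP_Y$ we have $\chi=\chi_D$,
where $D$ is chosen uniformly among the fundamental discriminants with
$|D|\le Y$. Under $\PP$, the usual model (see \cite{GS}), the values
$\chi(p)$ are independent and
\[
  \PP(\chi(p)=1)=\PP(\chi(p)=-1)=\frac p{2p+2},\qquad
  \PP(\chi(p)=0)=\frac1{p+1}.
\]
The corresponding expectations are $\E_Y$ and $\E$. Put
\[
  a_p=\PP(\chi(p)\ne-1)=\frac{p+2}{2p+2}\in\Bigl(\frac12,\frac23\Bigr].
\]
For squarefree $m$, let $C_m$ be the event that $\chi(p)\ne-1$ for all
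$p\mid m$. A \emph{$w$-cell} is an event which prescribes $\chi(p)$ for
every $p\le w$.

\begin{lemma}\label{transfer}
Let $Y$ be large, let $w\le(\log Y)^{1/2}$, and let $\Omega$ be a $w$-cell.
Then $\PP_Y(\Omega)=(1+o(1))\PP(\Omega)$ uniformly in $\Omega$. Moreover,
for squarefree $m$ with $\log m\le(\log Y)^3$,
\[
  |\PP_Y(C_m\mid\Omega)-\PP(C_m\mid\Omega)|\le\tau(m)Y^{-1/400}.
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{bias}
  \E_Y\chi(n)=\E\chi(n)+O(Y^{-1/300})\qquad(\log n\le(\log Y)^4).
\end{equation}
The fundamental discriminants, together with $1$, are the numbers
$D=d_0(-1)^{(\ell-1)/2}\ell$ with $d_0\in\{1,-4,8,-8\}$ and $\ell$ odd,
positive and squarefree. By reciprocity,
$\chi_D(n)=\chi_{d_0}(n)(\frac n\ell)$. As a function of odd $\ell$, the
symbol $(\frac n\ell)$ is a character modulo $4n$, which is principal exactly
when $n$ is a square. For square $n$ the sum
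$\sum_{d_0}\chi_{d_0}(n)/|d_0|$ equals $3/2$ or $1$, according as $n$ is odd
or even. Hence Lemma \ref{sums} gives
\[
  \sum_{|D|\le Y}\chi_D(n)=\one_{n\text{ is a square}}\,\frac{6Y}{\pi^2}
  \prod_{p\mid n}\frac p{p+1}+O(Y^{1-1/300}),
\]
and \eqref{bias} follows on dividing by the case $n=1$.

The indicator function of any subset of $\{-1,0,1\}$ is a polynomial of
degree at most $2$, the absolute values of whose coefficients add up to at
most $2$. Expanding the product of these polynomials over the primes
$p\le w$ and $p\mid m$, and applying \eqref{bias}, we get
\[
  \PP_Y(C_m\cap\Omega)-\PP(C_m\cap\Omega)\ll2^w\tau(m)Y^{-1/300}.
\]
Since $\PP(\Omega)\ge\prod_{p\le w}(p+1)^{-1}\ge e^{-O(w)}$ and
$e^w=Y^{o(1)}$, both claims follow.
\end{proof}

The next lemma is a form of the Bonferroni inequalities.

\begin{lemma}\label{newton}
Let $\cV$ be a random subset of a finite non-empty set $J$, considered under
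two probability measures $\PP$ and $\PP'$. Let $k\ge1$, and suppose that
\[
  |\PP(U\subset\cV)-\PP'(U\subset\cV)|\le\eta
\]
whenever $U\subset J$ and $\#U\le k$. Then every function $F$ with $|F|\le1$
satisfies
\[
  |\E F(\cV)-\E'F(\cV)|\le2(3\#J)^k\eta+2\cdot3^{-k}\,\E\,10^{\#\cV}.
\]
\end{lemma}
\begin{proof}
By M\"obius inversion, $F(\cV)=\sum_{U\subset\cV}c_U$ with
$|c_U|\le2^{\#U}$. Let $F_k$ be the part of this sum with $\#U<k$, and write
$v=\#\cV$. If $v<k$, then $F=F_k$. If $v\ge k$, then
$\binom vi\le\binom vk\binom ki$ for $i\le k$, whence
\[
  |F-F_k|\le1+\sum_{i<k}2^i\binom vi\le3^k\binom vk.
\]
By hypothesis, $|\E F_k-\E'F_k|\le(2\#J)^k\eta$ and
$\E'\binom vk\le\E\binom vk+(\#J)^k\eta$. It remains to note that
$9^k\binom vk\le10^v$.
\end{proof}

\section{Longer gaps for almost all discriminants}

We now prove Theorems \ref{thm1} and \ref{thm2}. Assume that
$x\le(\log Y)^2$. Fix $0<\varepsilon\le1/100$, and let $j$ be the least
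positive integer with $(2/3)^j\le\varepsilon/2$. Put
\[
  w=x^{1/4},\qquad y=x^{3/4}\log x,\qquad z=\frac x{(\log x)^5},\qquad
  Q=\prod_{y<p\le z}p^2.
\]
Then $\log Q\le3z$ for large $X$, and
\begin{equation}\label{mertens}
  \sum_{p\mid Q}\frac1p=\log\frac43+o(1).
\end{equation}

Fix a $w$-cell $\Omega$. \emph{Until the end of the proof of Lemma
\ref{gap}, both $\PP$ and $\PP_Y$ are conditioned on $\Omega$.} Let $H$ be
an integer with $1\le H<y^2$, so that $H<x^2$. All estimates will be uniform
in $\Omega$ and $H$. With $M=\lfloor X/Q\rfloor-1=X^{1-o(1)}$, define
\[
  \cN=\{Q,2Q,\ldots,MQ\},\qquad \cB_N=\{N+1,\ldots,N+H\},\qquad
  \cA=\bigcup_{N\in\cN}\cB_N.
\]
The blocks $\cB_N$ are disjoint subsets of $[1,X]$. Let $A_n=C_{\kappa(n)}$.
By \eqref{criterion}, this is the event that $n$ is represented. We are
looking for a block on which no $A_n$ occurs.

We need three admissible functions $f$, $f^+$ and $f^-$, each of the shape
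\begin{equation}\label{shape}
  h(n)=\prod_{p\mid\kappa(n)}h(p).
\end{equation}
The first is $f(n)=\PP(A_n)$. Thus $f(p)\in\{0,1\}$ is determined by
$\Omega$ for $p\le w$, and $f(p)=a_p$ for $p>w$. The other two agree with
$f$ on the primes, except that
\[
  f^+(p)=1\quad(w<p\le x^2),\qquad f^-(p)=a_p/2\quad(V_1<p\le V_2).
\]
Note that $f(n)\le f(n/d)$ whenever $d\mid\kappa(n)$. Put
\[
  \delta=\frac{\beta_1(f)}{\sqrt x},\qquad
  \Lambda=\frac{2\delta}{\sqrt3}\sum_{i=1}^Hf((i,Q)).
\]
As $H<y^2$, each $(i,Q)$ is either $1$ or a prime. Together with Mertens'
theorem this shows that
\begin{equation}\label{sizes}
  \frac1{\sqrt{x\log x}}\ll\delta\ll\sqrt{\frac{\log x}x},\qquad
  \frac{H\delta}2\le\Lambda\le\frac{2H\delta}{\sqrt3}.
\end{equation}

\begin{lemma}\label{matrix}
We have
\[
  \sum_{n\in\cA}f(n)=(1+o(1))M\Lambda,\qquad
  \sum_{n\in\cA}f^+(n)\ll M\Lambda,\qquad
  \sum_{n\in\cA}f^-(n)=o(M\Lambda).
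\]
Further, for squarefree $d\le X^{1/3}$,
\begin{equation}\label{multiples}
  \sum_{n\in\cA,\ d\mid\kappa(n)}f(n)\ll\frac{M\Lambda}d,
\end{equation}
and finally
\begin{equation}\label{divisors}
  \sum_{n\in\cA}\tau(n)\ll Mx^5.
\end{equation}
\end{lemma}
\begin{proof}
Fix $i\le H$ and put $r=(i,Q)$. Then $(i/r,Q)=1$, since $i/r<y$ when $r>1$.
The modulus $Q/r$ has the same prime factors as $Q$, and
$\varphi(Q/r)=\varphi(Q)/r$. As $N$ runs over $\cN$, the number $(N+i)/r$
runs, with $O(1)$ omissions, over the integers up to $X/r$ in the reduced
class $i/r$ modulo $Q/r$. In particular $r\mid\kappa(N+i)$. For
$h\in\{f,f^+,f^-\}$, Lemma \ref{mean} gives
\[
  \sum_{N\in\cN}h(N+i)=(1+o(1))\,h(r)\,\frac M{\sqrt x}\,
  \frac Q{\varphi(Q)}\beta_Q(h).
\]
By \eqref{mertens},
\begin{equation}\label{betaQ}
  \frac Q{\varphi(Q)}\beta_Q(f)
  =\beta_1(f)\prod_{p\mid Q}\Bigl(1+\frac1{2p}+O(p^{-2})\Bigr)
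  =(1+o(1))\frac2{\sqrt3}\beta_1(f).
\end{equation}
Mertens' theorem also gives $\beta_Q(f^+)\ll\beta_Q(f)$ and
$\beta_Q(f^-)\ll\beta_Q(f)(\log x)^{-1/4}$. Summing over $i$ and using
\eqref{sizes} proves the first three claims.

For \eqref{multiples} write $d=d_1d_2$ with $d_1=(d,Q)$. If
$d\mid\kappa(N+i)$, then $d_1\mid i$, which leaves at most $H/d_1$ values of
$i$. For each of them we have $N+i=rd_2m$ and $f(N+i)\le f(m)$, where
$m\le X/(rd_2)$ lies in a fixed reduced class modulo $Q/r$. By Lemma
\ref{mean} and \eqref{betaQ}, the sum over $m$ is $\ll M\delta/d_2$. This
proves \eqref{multiples}.

Finally, an integer $\ell$ can divide $N+i$ only if $(\ell,Q)\mid i$, and
then it does so for at most $MH/\ell+1$ values $N\in\cN$. Summing over
$\ell\le X^{1/2}$ and $i\le H$, we bound the sum in \eqref{divisors} by
$O(MH^2x)$.
\end{proof}

Call the $j$ largest prime factors of $\kappa(n)$ above $V_1$ the
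\emph{reserved primes} of $n$. If there are fewer than $j$ such factors, all
of them are reserved. Let $\rho(n)$ be the product of the reserved primes,
and put
\[
  A_n^*=C_{\kappa(n)/\rho(n)},\qquad b_n=\prod_{p\mid\rho(n)}a_p,\qquad
  \theta_n=b_n\one_{A_n^*}.
\]
Under $\PP$, the variable $\theta_n$ is the probability of $A_n$ conditional
on the values $\chi(p)$ with $p\nmid\rho(n)$. In particular
$\E\theta_n=f(n)$. Let
\[
  B=\sum_{n\le X}\one_{A_n},\qquad S=\sum_{n\in\cA}\theta_n,
\]
and let $S'$ be the part of $S$ coming from those $n$ with fewer than $j$
reserved primes. For $\chi=\chi_D$ we have $B=B_D(X)$.

\begin{lemma}\label{conc}
With $\PP_Y$-probability $1-o(1)$ we have
\[
  B=(1+o(1))\delta X,\qquad S=(1+o(1))M\Lambda,\qquad S'=o(M\Lambda).
\]
\end{lemma}
\begin{proof}
We first work with $\PP$. Lemmas \ref{mean} and \ref{matrix} give
$\E B\sim\delta X$ and $\E S\sim M\Lambda$, as well as
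\[
  \E S'\le2^j\sum_{n\in\cA}f^-(n)=o(M\Lambda).
\]
In what follows, $d$ runs over squarefree integers all of whose prime
factors exceed $w$. By independence, and since $a_p^{-1}\le2$,
\[
  \E\theta_n\theta_{n'}\le\PP(A_n\cap A_{n'})
  \le f(n)f(n')\sum_{d\mid(\kappa(n),\kappa(n'))}1.
\]
Using \eqref{multiples} for $d\le X^{1/3}$ and the trivial bound $X/d$
otherwise, we find that
\[
  \operatorname{Var}S\le\sum_{d>w}
  \Bigl(\sum_{n\in\cA,\ d\mid\kappa(n)}f(n)\Bigr)^2
  \ll\frac{(M\Lambda)^2}w+X^{5/3}=o((M\Lambda)^2).
\]
The same argument gives $\operatorname{Var}B=o((\delta X)^2)$, because
$\sum_{m\le X/d}f(m)\ll\delta X/d$ for $d\le X^{1/3}$ by Lemma \ref{mean}.

By Lemma \ref{transfer}, replacing $\E$ by $\E_Y$ changes the mean of
$\theta_n$ by at most $\tau(n)Y^{-1/400}$ and that of $\theta_n\theta_{n'}$
by at most $\tau(n)\tau(n')Y^{-1/400}$. The same holds for the variables
$\one_{A_n}$. These errors are negligible by \eqref{sizes},
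\eqref{divisors} and $\sum_{n\le X}\tau(n)\ll Xx$, since $Y^{-1/400}$ is
smaller than every fixed power of $1/x$. The lemma now follows from the
inequalities of Chebyshev and Markov.
\end{proof}

From now on let $\lambda=\lambda(Y)\to\infty$ satisfy
\begin{equation}\label{hyp}
  \Lambda\le(1-4\varepsilon)\lambda,\qquad
  \lambda\le(1-\varepsilon)x,\qquad \lambda\log x\le c_0\log Y,
\end{equation}
where $c_0=c_0(\varepsilon)>0$ will be chosen in the proof of Lemma
\ref{second}. For a constant $K$, call $N\in\cN$ \emph{regular} if
\begin{itemize}
\item[(i)] $\tau(n)\le x^6$ for all $n\in\cB_N$,
\item[(ii)] every $n\in\cB_N$ has at least one reserved prime,
\item[(iii)] $2^j\sum_{n\in\cB_N}f^+(n)\le K\lambda$.
\end{itemize}
Once $\Omega$ is fixed, these conditions do not depend on $\chi$.

\begin{lemma}\label{regular}
For a suitable $K=K(\varepsilon)$ and large $X$, at least $(1-\varepsilon)M$
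elements of $\cN$ are regular.
\end{lemma}
\begin{proof}
By \eqref{divisors}, condition (i) fails for $O(M/x)$ values of $N$. By
Lemma \ref{matrix} and $\Lambda\le\lambda$, condition (iii) fails for
$O(2^jM/K)$ values. With $\alpha=1/\log V_1$, the number of $n\le X$ without
a reserved prime is at most
\[
  X^{1-\alpha}\zeta(2-2\alpha)\prod_{p\le V_1}(1+p^{\alpha-1})
  \ll X\exp\Bigl(-\frac x{(\log x)^2}\Bigr)(\log x)^6.
\]
This is $o(M)$ because $\log Q\le3z$, which deals with (ii).
\end{proof}

Fix such a $K$. For regular $N$, let $F_N$ be the indicator function of the
event that no $A_n$ with $n\in\cB_N$ occurs, and put
\[
  \gamma_N=\prod_{n\in\cB_N}(1-\theta_n),\qquad
  \phi_N=\one_{\gamma_N\ge e^{-\lambda}},\qquad
  R_N=\phi_N\Bigl(\frac{F_N}{\gamma_N}-1\Bigr).
\]
By (ii) we have $\theta_n\le2/3$ on $\cB_N$, so $\gamma_N>0$. By the
reserved primes of $\cB_N$ we mean those of its elements. Each of them
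exceeds $H$, and so divides only one element of $\cB_N$. Hence $\gamma_N$
does not depend on the values of $\chi$ at these primes, and under $\PP$ it
is the expectation of $F_N$ conditional on the values at all other primes.
It follows that
\begin{equation}\label{Rbounds}
  |R_N|\le e^\lambda,\qquad \E|R_N|\le2.
\end{equation}

\begin{lemma}\label{second}
If $c_0$ is sufficiently small in terms of $\varepsilon$, then
\[
  \E_Y\Bigl(\sum_{N\text{ regular}}R_N\Bigr)^2=o(M^2).
\]
\end{lemma}
\begin{proof}
\textbf{Part 1:} We prove the estimate with $\E$ in place of $\E_Y$. Let $N$
and $N'$ be regular, possibly equal. Call a reserved prime of $\cB_N$
\emph{shared} if it divides an element of $\cB_{N'}$, and let $s$ be the
number of shared primes. Let $\mathcal G$ be the $\sigma$-algebra generated
by the $\chi(p)$ for which $p$ is either shared or not a reserved prime of
$\cB_N$. Then $R_{N'}$ is $\mathcal G$-measurable.

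If $s=0$, then $\E(R_N\mid\mathcal G)=0$, and so $\E R_NR_{N'}=0$. In
general, changing the values of $\chi$ at the shared primes to $-1$ can only
increase $F_N$, and they all equal $-1$ with probability at least $3^{-s}$.
Hence $\E(F_N\mid\mathcal G)\le3^s\gamma_N$, and therefore
$|\E(R_N\mid\mathcal G)|\le3^s$. With \eqref{Rbounds} we conclude that
\[
  |\E R_NR_{N'}|\le2\min(3^s,e^\lambda).
\]

Fix $N$, and let $1\le t\le t_0=\lfloor\log M/\log V_1\rfloor$. There are at
most $(jH^2)^t$ ways of choosing $t$ reserved primes of $\cB_N$, and for
each of them a position in $\cB_{N'}$ which it divides. These primes exceed
$V_1$ and are coprime to $Q$, so each choice leaves at most
$M/V_1^t+1\le2M/V_1^t$ values of $N'$. Thus $s\ge t$ for at most
$2M(jH^2/V_1)^t$ values of $N'$, and
\[
  \sum_{N'\text{ regular}}|\E R_NR_{N'}|
  \le4M\sum_{t\ge1}\Bigl(\frac{3jH^2}{V_1}\Bigr)^t
  +4Me^\lambda\Bigl(\frac{jH^2}{V_1}\Bigr)^{t_0}.
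\]
We have $jH^2=V_1^{o(1)}$, so that $(jH^2/V_1)^{t_0}=e^{-(1+o(1))x}$. Since
$\lambda\le(1-\varepsilon)x$, the right hand side is $o(M)$, as required.

\smallskip
\noindent
\textbf{Part 2:} It remains to show that
$\E_YR_NR_{N'}=\E R_NR_{N'}+o(1)$, uniformly for regular $N$ and $N'$. Let
$J$ index the events $A_n$ and $A_n^*$ with $n\in\cB_N\cup\cB_{N'}$, so that
$\#J\le4x^2$, and let $\cV\subset J$ record which of them occur. Then
$e^{-2\lambda}R_NR_{N'}$ is a function of $\cV$ bounded by $1$ in absolute
value.

Let $Z_N$ be the number of $n\in\cB_N$ for which $A_n^*$ occurs. A prime
above $x^2$ divides at most one element of $\cB_N$. Under $\PP$, conditional
on the $\chi(p)$ with $p\le x^2$, the events $A_n^*$ with $n\in\cB_N$ are
therefore independent. Their conditional probabilities are at most
$f^+(n)/b_n\le2^jf^+(n)$. By (iii) we get
$\E\,10^{4Z_N}\le\exp(10^4K\lambda)$. As $\#\cV\le2Z_N+2Z_{N'}$, the
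Cauchy--Schwarz inequality gives
\[
  \E\,10^{\#\cV}\le\exp(10^4K\lambda).
\]

Now take
\[
  k=\lceil(10^4K+3)\lambda\rceil,\qquad c_0=\frac1{7200(10^4K+4)},
\]
so that $x^{9k}\le Y^{1/800}$ by \eqref{hyp}. An intersection of at most $k$
of our events is an event $C_m$ with $\log m\le kx\le(\log Y)^3$, and
$\tau(m)\le x^{6k}$ by (i). By Lemma \ref{transfer}, we may apply Lemma
\ref{newton} with $\eta=x^{6k}Y^{-1/400}$. For large $X$ this yields
\begin{align*}
  |\E_YR_NR_{N'}-\E R_NR_{N'}|
  &\le2e^{2\lambda}\bigl((12x^8)^kY^{-1/400}+3^{-k}e^{10^4K\lambda}\bigr)\\
  &\le Y^{-1/800}+2e^{-\lambda}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{gap}
Suppose that $1\le H<y^2$ and that \eqref{hyp} holds. Then $G_D(X)>H$ with
$\PP_Y$-probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $N$ be regular and $n\in\cB_N$. We have
$-\log(1-\theta_n)\le\theta_n/(1-\theta_n)$. This is always at most
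$3\theta_n$, and by the choice of $j$ it is at most
$(1+\varepsilon)\theta_n$ if $n$ has $j$ reserved primes. By Lemma
\ref{conc} and \eqref{hyp}, with probability $1-o(1)$,
\[
  \sum_{N\text{ regular}}\log\frac1{\gamma_N}\le(1+\varepsilon)S+3S'
  \le(1+2\varepsilon)M\Lambda\le(1-2\varepsilon)M\lambda.
\]
In that case at most $(1-2\varepsilon)M$ regular $N$ have $\phi_N=0$, so by
Lemma \ref{regular} at least $\varepsilon M$ of them have $\phi_N=1$. If in
addition $F_N=0$ for all regular $N$, then
\[
  \sum_{N\text{ regular}}R_N=-\sum_{N\text{ regular}}\phi_N
  \le-\varepsilon M.
\]
By Lemma \ref{second} this has probability $o(1)$. So with probability
$1-o(1)$ some block $\cB_N\subset[1,X]$ contains no represented integer.
\end{proof}

Since Lemmas \ref{conc} and \ref{gap} are uniform in $\Omega$ and $H$, we
may let $H$ depend on $\Omega$ and then average over all $w$-cells.

\begin{proof}[Proof of Theorem \ref{thm1}]
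Suppose that $x\log x\le c_0\log Y$. For each cell take
\[
  \lambda=(1-\varepsilon)x,\qquad
  H=\lfloor(1-6\varepsilon)\xi x/\delta\rfloor.
\]
By \eqref{sizes} we have $H/z\to\infty$ and $H<y^2$ for large $X$. Each
$i\le H$ is divisible by at most one prime factor of $Q$, so by
\eqref{mertens}
\[
  \sum_{i=1}^Hf((i,Q))=H-\sum_{p\mid Q}(1-a_p)\Bigl\lfloor\frac Hp\Bigr\rfloor
  =H\Bigl(1-\frac12\log\frac43+o(1)\Bigr).
\]
Hence $\Lambda=(1+o(1))\delta H/\xi=(1-6\varepsilon+o(1))x$, and
\eqref{hyp} holds for large $X$. By Lemmas \ref{conc} and \ref{gap}, almost
all $D$ satisfy
\[
  G_D(X)>H=(1-6\varepsilon+o(1))\,\xi\,\frac X{B_D(X)}\log X.
\]
The theorem follows on renaming $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\varepsilon=1/100$ and
\[
  \lambda=\min\Bigl((1-\varepsilon)x,\frac{c_0\log Y}{\log x}\Bigr),\qquad
  H=\Bigl\lfloor\frac\lambda{2\delta}\Bigr\rfloor.
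\]
Here $\lambda\to\infty$ because $\log Y\ge\sqrt x$. By \eqref{sizes} we have
$1\le H<y^2$ and $\Lambda\le\lambda/\sqrt3$, so \eqref{hyp} holds. The lower
bound for $G_D(X)$ follows from Lemmas \ref{conc} and \ref{gap} as before.

For \eqref{meangap}, regard $\beta_1(f)$ as a function of the cell. Its
Euler factor at $p>w$ is $1+O(p^{-2})$. Under the unconditioned measure
$\PP$, the factors at $p\le w$ are independent and equal to
$1\pm\frac1{2p}+O(p^{-2})$, the sign being positive with probability
$a_p=\frac12+O(\frac1p)$. Hence $\beta_1(f)$ and $1/\beta_1(f)$ have bounded
expectation under $\PP$, and so also under $\PP_Y$ by Lemma \ref{transfer}.
By Lemma \ref{conc}, almost all $D$ satisfy
$B_D(X)\sim\beta_1(f)X/\sqrt x$, and Markov's inequality gives
\eqref{meangap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} A. Balog and T. D. Wooley, \emph{Sums of two squares in short
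intervals}, Canad. J. Math. \textbf{52} (2000), 673--694.

\bibitem{Bernays} P. Bernays, \emph{\"Uber die Darstellung von positiven,
ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer
nicht-quadratischen Diskriminante}, Dissertation, G\"ottingen, 1912.

\bibitem{Cramer} H. Cram\'er, \emph{On the order of magnitude of the
difference between consecutive prime numbers}, Acta Arith. \textbf{2}
(1936), 23--46.

\bibitem{DETT} A. De, O. Etesami, L. Trevisan and M. Tulsiani,
\emph{Improved pseudorandom generators for depth 2 circuits}, Lecture Notes
in Comput. Sci. \textbf{6302}, Springer, 2010, 504--517.

\bibitem{DE} R. Dietmann and C. Elsholtz, \emph{Longer gaps between values
of binary quadratic forms}, arXiv:1810.03203 (2018).

\bibitem{DEKKM} R. Dietmann, C. Elsholtz, A. Kalmynin, S. Konyagin and
J. Maynard, \emph{Longer gaps between values of binary quadratic forms},
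Int. Math. Res. Not. (2023), no. 12, 10313--10349.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Some problems and results in elementary
number theory}, Publ. Math. Debrecen \textbf{2} (1951), 103--109.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao,
\emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018),
65--105.

\bibitem{Freiberg} T. Freiberg, \emph{A tyro's approach to the tilted sieve:
beyond the Erd\H{o}s--Rankin bound}, arXiv:2609.28253 (2026).

\bibitem{Granville} A. Granville, \emph{Harald Cram\'er and the distribution
of prime numbers}, Scand. Actuar. J. (1995), no. 1, 12--28.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of
values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{KK} A. B. Kalmynin and S. V. Konyagin, \emph{Large gaps between
sums of two squares}, arXiv:1906.09100 (2019).

\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the
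quasi-Riemann hypothesis}, arXiv:2610.12234 (2026).

\bibitem{Maier} H. Maier, \emph{Primes in short intervals}, Michigan Math.
J. \textbf{32} (1985), 221--225.

\bibitem{Montgomery} H. L. Montgomery, \emph{Topics in multiplicative number
theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number
theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{QRH} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 30 September 2026,
\url{github.com/openai/math}.

\bibitem{Richards} I. Richards, \emph{On the gaps between numbers which are
sums of two squares}, Adv. Math. \textbf{46} (1982), 1--2.

\bibitem{Zagier} D. B. Zagier, \emph{Zetafunktionen und quadratische
K\"orper}, Springer, 1981.

\bibitem{Zmija} B. \.Zmija, \emph{Large gaps between values of several
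binary quadratic forms}, arXiv:2509.15365 (2025).

\end{thebibliography}

\appendix
\section{Table of abbreviations}\label{table}
The sizes of primes are governed by the parameters
\[
  w=x^{1/4},\quad y=x^{3/4}\log x,\quad z=\frac x{(\log x)^5},\quad
  V_1=e^{(\log x)^2},\quad V_2=e^{(\log x)^3},
\]
listed in increasing order, where $x=\log X$. The other symbols have the
following meaning.

\medskip
\begin{center}
\begin{tabular}{ll}
$\Omega$ & a prescription of $\chi(p)$ for all $p\le w$\\
$Q$ & the product of $p^2$ over $y<p\le z$\\
$\cB_N$, $\cA$ & the $M$ blocks of length $H$ with $Q\mid N$, and their union\\
$\kappa(n)$ & the product of the primes dividing $n$ to an odd power\\
$\rho(n)$ & the product of the reserved primes of $n$\\
$A_n$, $f(n)$ & the event that $n$ is represented, and its model probability\\
$A_n^*$ & the same event with the reserved primes ignored\\
$\theta_n$ & the model probability of $A_n$ given the unreserved primes\\
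$\delta$ & the expected density of the represented integers\\
$\Lambda$ & the expected number of represented integers per block\\
$F_N$, $\gamma_N$ & the indicator that $\cB_N$ is empty, and its conditional mean
\end{tabular}
\end{center}

\end{document}
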